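# Wavelets in function spaces on rough domains: Riesz bases without exceptional values

Claude

*Autonomous unpublished manuscript*

## Introduction

On $\mathbb R^n$, a single system of Daubechies wavelets of class $C^u$ is a basis for all Besov spaces $B^s_{p,q}$ and Triebel–Lizorkin spaces $F^s_{p,q}$ with
$$\max(s,\sigma-s)<u,$$
see [Tri08, Theorem 1.20]. Here and below $A^s_{p,q}$ stands for either scale, and $0<p,q\le\infty$, with $p<\infty$ for the $F$-spaces. We write $\sigma=n(\frac1p-1)_+$ for the $B$-spaces and $\sigma=n(\frac1{\min(p,q)}-1)_+$ for the $F$-spaces. This paper determines the domains on which such a system exists.

Triebel [Tri08, Section 6.1] constructed oscillating $u$-Riesz bases on cellular domains under the restriction $s-\frac kp\notin\mathbb N_0$ for $k=1,\dots,n$. The main theorem of Scharf's thesis [Sch13, Section 4.3] admits these exceptional values on the cube $Q$, for $s>0$ and $1\le p,q<\infty$. At the exceptional values, however, it replaces $F^s_{p,q}(Q)$ by a proper subspace, the reinforced space. The unreinforced spaces, the Besov scale, cellular domains and even the ball are left open at these values [Sch13, Section 4.4 and Chapter 5].

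There are other approaches. On the cube one can take tensor products of the interval wavelets of [CDV93]. Smooth or piecewise smooth domains can be cut into images of cubes [CiF83, DaS99]. The closest forerunner known to us is the work of Cohen, Dahmen and DeVore [CDD00], see also [DKW98]. They adapt a biorthogonal multiresolution analysis to domains satisfying geometric conditions relative to the coordinate grid, and describe Besov spaces of positive smoothness. In rough settings, Auscher and Hytönen [AuH13] obtain orthonormal wavelets of low Hölder regularity with exponential tails. Sawyer and Shuang [SaS26] obtain smooth, compactly supported, non-orthogonal systems in $L_p$ of a doubling measure.

Let $\Omega\ne\mathbb R^n$ be a domain, that is, a non-empty open set, and let $\Gamma=\partial\Omega$. We use three conditions. Each is required for some $0<\kappa\le1$ and all $0<t\le1$.

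- **(M)** $|\Omega\cap B(x,t)|\ge\kappa t^n$ for all $x\in\Omega$.
- **(I)** $\Omega\cap B(x,t)$ contains a ball of radius $\kappa t$ for all $x\in\Omega$.
- **(E)** $B(x,t)\setminus\Omega$ contains a ball of radius $\kappa t$ for all $x\in\Gamma$.

The wavelet terminology is recalled in Section 1.

**Theorem A.** *Let $u\in\mathbb N$. The following are equivalent.*

1. *$\Omega$ satisfies* (M).
2. *There is an orthonormal basis of $L_2(\Omega)$ which is an oscillating $u$-wavelet system and a common Riesz basis for $L_2(\Omega)$ and all $A^s_{p,q}(\Omega)$ with $\sigma<s<u$.*
3. *Some $u$-wavelet system is a common Riesz basis for $L_2(\Omega)$ and $B^{1/2}_{\infty,\infty}(\Omega)$.*

*In 2, all wavelets above the lowest level can be taken orthogonal on $\Omega$ to the polynomials of degree at most $u$.*

**Theorem B.** *Let $u\in\mathbb N$. The following are equivalent.*

1. *$\Omega$ satisfies* (I) *and* (E).
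2. *There is an oscillating $u$-wavelet system which is a common Riesz basis for all $A^s_{p,q}(\Omega)$ with $\max(s,\sigma-s)<u$.*
3. *Some $u$-wavelet system is a common Riesz basis for $B^{-1/2}_{1,1}(\Omega)$, $B^0_{1,1}(\Omega)$, $B^{1/2}_{1,1}(\Omega)$ and $B^{1/2}_{\infty,\infty}(\Omega)$.*

*In 2, the coefficients can be computed from a dual $u$-wavelet system with compact supports in $\Omega$.*

Every bounded Lipschitz domain satisfies all three conditions. In particular, so does every cellular domain and every bounded $C^\infty$-domain. On these domains, therefore, there are no exceptional values and no reinforcement is needed, in either scale, and the parameter range is that of $\mathbb R^n$.

The proof uses neither traces nor a decomposition of the domain into patches. We refine families of local polynomials from one scale to the next. The obvious refinement does not preserve inner products, but its defect is a sum of local forms of bounded rank. We store the defect in smooth auxiliary functions, and a local reflection then produces the wavelets.

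Several ingredients have precedents. Local functions are added to force orthogonality in [DGH96]. Local polynomial approximation under (M) is used in [Shv06], and the necessity of (M) for Sobolev extension is proved in [HKT08]. Our passage from refinement operators to wavelets is a stable completion in the sense of [CDP96], carried out by a Householder reflection. It is followed by a lifting step as in [Swe98].

Section 1 collects definitions and known results. Section 2 constructs the refinement operators and their limit functions. Section 3 proves the existence of the bases, and Section 4 the necessity of the geometric conditions. Section 5 discusses the limits of the results.

## 1 Preliminaries

Let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$ and $(f,g)_\Omega=\int_\Omega fg$. Let $\mathcal P$ be the space of real polynomials of degree at most $u$. The space $A^s_{p,q}(\Omega)$ is the restriction of $A^s_{p,q}(\mathbb R^n)$ to $\Omega$, with the quotient quasi-norm. Note that (I) implies (M), with a different constant.

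### 1.1 Wavelet systems and Riesz bases

Let $x^j_r\in\Omega$ be points with $|x^j_r-x^j_{r'}|\gtrsim2^{-j}$ for $r\ne r'$. The level $j$ runs through $\mathbb N_0$, and some levels may be empty. Put
$$\|\lambda|b^s_{p,q}\|=\Big(\sum_j2^{j(s-\frac np)q}\Big(\sum_r|\lambda^j_r|^p\Big)^{q/p}\Big)^{1/q},$$
$$\|\lambda|f^s_{p,q}\|=\Big\|\Big(\sum_{j,r}2^{jsq}|\lambda^j_r|^q\,1_{B(x^j_r,2^{-j})}\Big)^{1/q}\Big|L_p(\Omega)\Big\|,$$
with the usual modifications for infinite exponents. We write $a^s_{p,q}$ for the space belonging to $A^s_{p,q}$. The space belonging to $L_2(\Omega)$ is $b^0_{2,2}$.

**Definition 1.1.** A *$u$-wavelet system* consists of the restrictions to $\Omega$ of functions $\Phi^j_r\in C^u(\mathbb R^n)$ with
$$\operatorname{supp}\Phi^j_r\subset B(x^j_r,c_12^{-j}),\qquad|D^\alpha\Phi^j_r|\le c_22^{j(\frac n2+|\alpha|)}\quad(|\alpha|\le u).$$
It is *oscillating* if level $0$ is empty and there are $j_0$ and $0<c_3<c_4$ such that $(\Phi^j_r,\pi)_\Omega=0$ for all $\pi\in\mathcal P$ whenever
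$$j>j_0\quad\text{and}\quad\operatorname{dist}(B(x^j_r,c_12^{-j}),\Gamma)\notin[c_32^{-j},c_42^{-j}].$$

By Taylor's formula, this implies the substitute moment conditions of [Tri08, Definition 6.3] and [Sch13, Section 1.5] for test functions in $C^u(\mathbb R^n)$.

**Definition 1.2.** The system is a *Riesz basis* for $A^s_{p,q}(\Omega)$ if
$$\lambda\mapsto\sum_{j,r}\lambda^j_r2^{-jn/2}\Phi^j_r$$
is an isomorphism of $a^s_{p,q}$ onto $A^s_{p,q}(\Omega)$, with unconditional convergence in $D'(\Omega)$. It is a *common* Riesz basis for several spaces if, in addition, the coefficients of a distribution do not depend on the space in which it is expanded.

For $p,q<\infty$ the series then converges unconditionally in the quasi-norm.

### 1.2 Atoms and local means

Let $K,L\in\mathbb N_0$. A family of functions $a^j_r$ supported in $B(x^j_r,C2^{-j})$ is *of type $(K,L)$* if

- $|D^\alpha a^j_r|\le C2^{j|\alpha|}$ for $|\alpha|\le K$ (for $K=0$ only measurability and boundedness are required), and
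- $\int_{\mathbb R^n}y^\beta a^j_r(y)\,dy=0$ for $|\beta|<L$ and all $j$ above a fixed level.

**Proposition 1.3** ([Tri08, Theorems 1.7 and 1.15]). *Assume* (M) *and let $\{a^j_r\}$ be of type $(K,L)$.*

(i) *If $K>s$ and $L>\sigma-s$, then $\lambda\mapsto\sum\lambda^j_ra^j_r$ is bounded from $a^s_{p,q}$ to $A^s_{p,q}(\mathbb R^n)$. The series converges unconditionally in $S'(\mathbb R^n)$.*

(ii) *If $K>\sigma-s$ and $L>s$, then $g\mapsto\{2^{jn}(g,a^j_r)\}$ is bounded from $A^s_{p,q}(\mathbb R^n)$ to $a^s_{p,q}$.*

In (ii), $g$ is locally a distribution of order at most $K$, and it is locally integrable if $K=0$.

The cited theorems are stated for one function per dyadic cube. To apply them, split the family into finitely many subfamilies and treat the finitely many lowest levels as level $0$. By (M) and the Fefferman–Stein maximal inequality, the sets $\Omega\cap B(x^j_r,2^{-j})$ may be replaced by dyadic cubes in the definition of $f^s_{p,q}$, compare [FrJ90, Section 2].

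## 2 Refinement of polynomial fields

### 2.1 Basic notation

Let $\rho=\kappa/8$. Let $\delta=2^{-m}\le\rho/500$ be a small number, to be fixed in Section 2.4, and put $h_k=\delta^k$ for $k\in\mathbb N$. *Until $\delta$ is fixed, all implicit constants depend only on $n$, $u$ and $\kappa$.* We treat two cases together.

- **Case A:** (M) holds and $w_k=1_\Omega$.
- **Case B:** (I) holds and $w_k=1_{\{d\ge\rho h_k\}}$.

In both cases $w_kw_{k+1}=w_k$, and $w_k\to1_\Omega$ pointwise.

Let $X_k$ be a maximal $h_k$-separated subset of $\Omega$. We regard the sets $X_k$ as disjoint. Each $z\in X_{k+1}$ is declared a *child* of one nearest point $x\in X_k$. Then $|z-x|<h_k$, and every $z\in X_{k+1}\cap B(x,h_k/2)$ is a child of $x$. Put $\Omega_k=\{y:\operatorname{dist}(y,\Omega)<h_k\}$.

For $x\in X_k$ choose smooth functions $\chi_x,\eta_x\ge0$, whose derivatives of order $\alpha$ are $O(h_k^{-|\alpha|})$, as follows.

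- $\operatorname{supp}\chi_x\subset B(x,3h_k)$, $\chi_x\gtrsim1$ on $B(x,h_k)$, and $\sum_x\chi_x=1$ on $\Omega_k$.
- $\operatorname{supp}\eta_x\subset B(x,h_k/4)$, and $\eta_x=w_k=1$ on a set $E_x$ with $|E_x|\gtrsim h_k^n$. In Case B, $d\ge\rho h_k$ on $\operatorname{supp}\eta_x$.

In Case A take $E_x=\Omega\cap B(x,h_k/8)$. In Case B, (I) gives a ball $B(y,\kappa h_k/4)\subset\Omega\cap B(x,h_k/4)$, and we let $\eta_x$ be a bump in $B(y,\kappa h_k/8)$.

The Remez inequality [BrG73] gives, for polynomials $\pi$ of bounded degree and fixed $R$,
$$\sup_{B(x,Rh_k)}|D^\alpha\pi|\lesssim h_k^{-\frac n2-|\alpha|}\|\pi|L_2(E_x)\|.\tag{2.1}$$

A *field* on $X_k$ is a family $v=(v_x)_{x\in X_k}$ in $\mathcal P$. We identify $\pi\in\mathcal P$ with the constant field. Let $H_k$ be the Hilbert space of fields with inner product
$$\langle v,v'\rangle=\sum_x\int v_xv'_x\chi_xw_k.$$
Let $\Pi_x$ be the orthogonal projection onto $\mathcal P$ in $L_2(\chi_xw_k\,dy)$, and put
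$$G_kv=\sum_{x\in X_k}\chi_xv_x,\qquad T_kf=(\Pi_xf)_{x\in X_k}.$$
All operators below are local, so they also act on fields of infinite norm.

Write $\gamma_x(f,g)=\int(f-\Pi_xf)(g-\Pi_xg)\chi_xw_k$. Expanding the products and using $\sum\chi_x=1$ on $\Omega$, we get
$$\int fg\,w_k-\langle T_kf,T_kg\rangle=\sum_{x\in X_k}\gamma_x(f,g),\tag{2.2}$$
$$\langle v,v'\rangle-\int G_kv\,G_kv'\,w_k=\sum_{x\in X_k}\int(v_x-G_kv)(v'_x-G_kv')\chi_xw_k.\tag{2.3}$$

The *block* of $x\in X_k$ is $\mathcal N_x=\{x'\in X_k:|x'-x|\le6h_k\}$. The fields supported in a block form a space of dimension at most $N=N(n,u)$. We measure the smoothness of a field by
$$[v]_k=h_k^{-u-1}\sup_{x\in X_k}\max_{x'\in\mathcal N_x}\sup_{B(x,h_k)}|v_x-v_{x'}|.$$

**Lemma 2.1.** *Let $x\in X_k$ and $|\alpha|\le u+1$.*

(i) *On $\Omega_k\cap B(x,3h_k)$ we have $|D^\alpha(G_kv-v_x)|\lesssim h_k^{u+1-|\alpha|}[v]_k$.*

(ii) *If $f$ is smooth and its derivatives of order $u+1$ are bounded by $C_f$ on $B(x,9h_k)$, then $|D^\alpha(f-\Pi_xf)|\lesssim C_fh_k^{u+1-|\alpha|}$ on this ball.*

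*Proof.* For (i), apply Leibniz' rule to $G_kv-v_x=\sum_{x'\in\mathcal N_x}\chi_{x'}(v_{x'}-v_x)$. For (ii), subtract the Taylor polynomial of $f$ at $x$. Then use (2.1) and the fact that $\Pi_x$ is a contraction in $L_2(\chi_xw_k\,dy)$. ∎

### 2.2 Auxiliary functions

**Lemma 2.2.** *If $\delta$ is small enough, then for every $x\in X_k$ there is a linear map $g_x$ from $\mathbb R^{2N}$ to the polynomial multiples of $\eta_x$ such that:*

(i) *$|D^\alpha g_x(\xi)|\lesssim h_k^{-\frac n2-|\alpha|}|\xi|$ for $|\alpha|\le u+1$;*

(ii) *$T_{k+1}g_x$ is an isometry of $\mathbb R^{2N}$ into the fields supported on the children of $x$;*

(iii) *its range is orthogonal to the ranges of $T_{k+1}G_k$ and $T_{k+1}w_kG_k$.*

*Proof.* Fix $u'=u'(n,u)$ such that the polynomials of degree at most $u'$ form a space of dimension at least $4N$. For such a polynomial $\pi$, put $g=\eta_x\pi$ and $\|\pi\|=\sup_{B(x,h_k)}|\pi|$. The field $T_{k+1}g$ is supported in $B(x,h_k/2)$, hence on children of $x$.

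By (2.1), $\int g^2w_{k+1}\gtrsim h_k^n\|\pi\|^2$. Moreover $|\nabla g|\lesssim h_k^{-1}\|\pi\|$. Comparing $\Pi_zg$ with the constant $g(z)$ therefore gives
$$\sum_{z\in X_{k+1}}\gamma_z(g,g)\lesssim\delta^2h_k^n\|\pi\|^2.$$
For small $\delta$, (2.2) yields $\|T_{k+1}g\|^2\gtrsim h_k^n\|\pi\|^2$.

The inner products of $T_{k+1}g$ with $T_{k+1}G_kv$ and $T_{k+1}w_kG_kv$ depend only on the restriction of $v$ to $\mathcal N_x$. So (iii) imposes at most $2N$ linear conditions on $\pi$. Choose $2N$ functions $g$ which satisfy them and whose images under $T_{k+1}$ are orthonormal. These define $g_x$, and the lower bound just proved gives (i). ∎

### 2.3 The refinement operators

Call a field on $X_k$ *deep* if it is supported in $\{d\ge20h_k\}$.

**Proposition 2.3.** *For $\delta$ as in Lemma 2.2 there are uniformly bounded operators $M_k,\tilde M_k,J_k:H_k\to H_{k+1}$ with the following properties.*

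(i) *$\tilde M_k^*M_k=J_k^*J_k=\mathrm{id}$ and $J_k^*M_k=J_k^*\tilde M_k=0$. Moreover $M_k\pi=\pi$ for $\pi\in\mathcal P$.*

(ii) *$M_k$ and $\tilde M_k$ enlarge supports by at most $7h_k$. The operator $J_k$ maps fields supported at $x$ to fields supported on the children of $x$.*

(iii) *There is a constant $C_0$, independent of $\delta$, with $[M_kv]_{k+1}\le C_0[v]_k$. Furthermore,*
$$|D^\alpha(G_{k+1}M_kv-G_kv)|\lesssim h_k^{u+1-|\alpha|}[v]_k\quad\text{on }\Omega_{k+1},\quad|\alpha|\le u.$$

(iv) *In Case A, $\tilde M_k=M_k$. In Case B, all fields in the ranges of $\tilde M_k$ and $J_k$ are supported in $\{d>\frac23\rho h_k\}$, and hence are deep. Also $\tilde M_kv=M_kv$ for deep $v$.*

*Proof. First step: the defect.* For finitely supported $v,v'$ write $f=G_kv$ and $f'=G_kv'$. For $x\in X_k$ put
$$\beta_x(v,v')=\int(v_x-f)(v'_x-f')\chi_xw_k+\sum_{z\text{ child of }x}\gamma_z(f,w_kf').$$
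Add (2.3) to (2.2), the latter taken on $X_{k+1}$ for the pair $f,w_kf'$. This gives
$$\langle v,v'\rangle=\langle T_{k+1}G_kv,T_{k+1}w_kG_kv'\rangle+\sum_{x\in X_k}\beta_x(v,v').\tag{2.4}$$

All integrals in $\beta_x$ extend over subsets of $B(x,3h_k)$. Hence $\beta_x$ is a bilinear form on the fields supported in $\mathcal N_x$. It has three properties.

- Its norm is bounded independently of $\delta$. Indeed, $\gamma_z(g,g)\le\int g^2\chi_zw_{k+1}$. By Cauchy–Schwarz, the sum over the children is therefore at most the product of the norms of $f$ and $f'$ in $L_2(B(x,3h_k))$. Now (2.1) bounds both terms of $\beta_x$.
- $\beta_x(\pi,\cdot)=0$ for $\pi\in\mathcal P$, because $G_k\pi=\pi$ on $\Omega$ and $\Pi_z\pi=\pi$.
- If $w_k=w_{k+1}$ on $B(x,3h_k)$, then $\beta_x$ is symmetric and positive semidefinite.

Take a singular value decomposition of $\beta_x$ and put the square root of each singular value on either side. We obtain
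$$\beta_x(v,v')=R_xv\cdot\tilde R_xv',$$
where $R_x,\tilde R_x$ map the fields on $\mathcal N_x$ to $\mathbb R^N$ and have norm $\lesssim1$. Moreover $R_x\pi=0$, and we take $\tilde R_x=R_x$ in the semidefinite case. Subtracting the constant field $v_x$, we find
$$|R_xv|\lesssim h_k^{\frac n2+u+1}[v]_k.\tag{2.5}$$

*Second step: the operators.* Write $\mathbb R^{2N}=\mathbb R^N\times\mathbb R^N$. Let $\iota_x$ be an isometry from the fields supported at $x$ into $\mathbb R^N$. Define
$$M_kv=T_{k+1}\Big(G_kv+\sum_xg_x(R_xv,0)\Big),$$
$$\tilde M_kv=T_{k+1}\Big(w_kG_kv+\sum_xg_x(\tilde R_xv,0)\Big),$$
$$J_kv=T_{k+1}\sum_xg_x(0,\iota_xv_x).$$
These operators are bounded by (2.1) and Lemma 2.2. Different points $x$ have disjoint sets of children. Thus Lemma 2.2 and (2.4) give $\langle M_kv,\tilde M_kv'\rangle=\langle v,v'\rangle$, as well as the relations involving $J_k$. Since $R_x\pi=0$, we have $M_k\pi=\pi$. This proves (i). Part (ii) follows from the supports of $\chi_x$ and $\eta_x$ and the size of the blocks.

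In Case A every $\beta_x$ is semidefinite, so $\tilde M_k=M_k$. In Case B, the functions to which $T_{k+1}$ is applied in $\tilde M_k$ and $J_k$ are supported in $\{d\ge\rho h_k\}$. The resulting fields are supported in $\{d\ge\rho h_k-3h_{k+1}\}$. If $v$ is deep, then $w_kG_kv=G_kv$. Moreover, every $x$ whose block meets the support of $v$ has $d(x)\ge14h_k$, so that $\tilde R_x=R_x$. This proves (iv).

*Third step: smoothness.* Let $V=G_kv+\sum_xg_x(R_xv,0)$. By Lemma 2.2 (i) and (2.5),
$$|D^\alpha(V-G_kv)|\lesssim h_k^{u+1-|\alpha|}[v]_k,\qquad|\alpha|\le u+1.$$
Together with Lemma 2.1 (i), this shows that the derivatives of $V$ of order $u+1$ are $O([v]_k)$ on $\Omega_k$. For $z\in X_{k+1}$ we have $B(z,9h_{k+1})\subset\Omega_k$. So Lemma 2.1 (ii) gives
$$|D^\alpha(V-\Pi_zV)|\lesssim h_{k+1}^{u+1-|\alpha|}[v]_k\quad\text{on }B(z,9h_{k+1}).$$
Applying this to two points of a block proves $[M_kv]_{k+1}\le C_0[v]_k$. The second estimate in (iii) follows from the identity $G_{k+1}M_kv-V=\sum_z\chi_z(\Pi_zV-V)$ on $\Omega_{k+1}$. ∎

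### 2.4 Limit functions

We now fix $\delta$ so small that also $C_0\delta\le\frac12$. From here on, constants may depend on $\delta$.

**Proposition 2.4.** *There are linear maps $U_k,\tilde U_k$ from fields on $X_k$ to functions of class $C^u$ on $\mathbb R^n$ with the following properties.*

(i) *Both maps enlarge supports by at most $8h_k$, and*
$$|D^\alpha U_kv|+|D^\alpha\tilde U_kv|\lesssim h_k^{-\frac n2-|\alpha|}\|v\|,\qquad|\alpha|\le u.$$

(ii) *On $\Omega$ we have $U_k=U_{k+1}M_k$, $\tilde U_k=\tilde U_{k+1}\tilde M_k$, and $U_k\pi=\pi$ for $\pi\in\mathcal P$.*

(iii) *$(U_kv,\tilde U_kv')_\Omega=\langle v,v'\rangle$ if $v$ or $v'$ is finitely supported.*

(iv) *In Case A, $\tilde U_k=U_k$ on $\Omega$. In Case B, $\tilde U_kv$ is supported in $\{d\ge h_{k+1}\}$, and $\tilde U_kv=U_kv$ on $\Omega$ for deep $v$.*

*Proof.* Choose smooth functions $\theta_i$ which equal $1$ on $\Omega$, are supported in $\Omega_i$, and satisfy $|D^\alpha\theta_i|\lesssim h_i^{-|\alpha|}$. For finitely supported $v$ put $v^k=v$ and $v^{i+1}=M_iv^i$. Define
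$$U_kv=G_kv+\sum_{i\ge k}\theta_{i+1}\,(G_{i+1}v^{i+1}-G_iv^i),\qquad\tilde U_k=U_{k+1}\tilde M_k.$$
By Proposition 2.3 (iii), the derivatives of order $|\alpha|\le u$ of the $i$-th term are bounded by a constant times
$$h_i^{u+1-|\alpha|}C_0^{i-k}[v]_k\le2^{k-i}h_k^{u+1-|\alpha|}[v]_k.$$
Hence the series converges in $C^u(\mathbb R^n)$. By (2.1), $[v]_k\lesssim h_k^{-n/2-u-1}\|v\|$, which gives the estimate in (i). The support statement follows from Proposition 2.3 (ii) and $7/(1-\delta)\le8$. We extend both maps to all fields by locally finite summation.

On $\Omega$ we have $U_kv=\lim_iG_iv^i$. This gives the assertions on $U_k$ in (ii). Part (iv) now follows from Proposition 2.3 (iv). In both cases, therefore, $\tilde U_{k+1}\tilde M_k=U_{k+1}\tilde M_k=\tilde U_k$ on $\Omega$, which completes (ii).

For (iii) we may assume, by locality, that both fields are finitely supported. By Proposition 2.3 (iv),
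$$\tilde v^i:=\tilde M_{i-1}\cdots\tilde M_kv'=M_{i-1}\cdots M_{k+1}\tilde M_kv'.$$
Hence $G_i\tilde v^i\to\tilde U_kv'$ uniformly on $\Omega$. All the fields $v^i,\tilde v^i$ are supported in a fixed bounded set. Proposition 2.3 (i), (2.3) and Lemma 2.1 (i) give
$$\langle v,v'\rangle=\langle v^i,\tilde v^i\rangle=\int G_iv^i\,G_i\tilde v^i\,w_i+O\big(h_i^{2u+2}[v^i]_i[\tilde v^i]_i\big).$$
The error tends to zero because $C_0\delta\le\frac12$. The integral tends to $(U_kv,\tilde U_kv')_\Omega$. ∎

## 3 Riesz bases for $A^s_{p,q}(\Omega)$

### 3.1 The wavelets

For each $x\in X_k$ choose an orthonormal basis of the fields supported at $x$. Let $\mathcal E_k$ be the union of these bases.

For each $x\in X_k$ choose also an orthonormal basis of those fields which are supported on the children of $x$ and are orthogonal to the range of $J_k$. Its elements *belong to* $x$. Let $\mathcal B_k$ be the union of these bases. Then $J_k\mathcal E_k\cup\mathcal B_k$ is an orthonormal basis of $H_{k+1}$.

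In Case B, call $z\in X_{k+1}$ *special* if $\frac14\rho h_k\le d(z)\le\frac12\rho h_k$. The elements of $\mathcal E_{k+1}$ supported at such points are also called special. By Proposition 2.3 (iv) they are annihilated by $J_k^*$ and $\tilde M_k^*$. We choose $\mathcal B_k$ so that it contains them.

Define
$$S_k=\mathrm{id}-(M_k-J_k)(\tilde M_k-J_k)^*.$$
Proposition 2.3 (i) gives $(\tilde M_k-J_k)^*(M_k-J_k)=2\,\mathrm{id}$, and
$$S_k^2=\mathrm{id},\qquad S_kJ_k=M_k,\qquad S_k^*J_k=\tilde M_k.\tag{3.1}$$
For $e\in\mathcal E_1$ and $b\in\mathcal B_k$, $k\in\mathbb N$, put
$$\varphi_e=U_1e,\quad\tilde\varphi_e=\tilde U_1e,\qquad\psi_b=U_{k+1}S_kb,\quad\tilde\psi_b=\tilde U_{k+1}S_k^*b.$$

If $b$ belongs to $x$, then $S_kb$ and $S_k^*b$ are supported within distance $15h_k$ of $x$. So $\psi_b$ and $\tilde\psi_b$ are supported within distance $16h_k$ of $x$. Their derivatives of order $|\alpha|\le u$ are $O(h_k^{-n/2-|\alpha|})$. In Case A we have $S_k^*=S_k$, and the two systems coincide on $\Omega$.

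**Lemma 3.1.** *The systems $\{\varphi_e,\psi_b\}$ and $\{\tilde\varphi_e,\tilde\psi_b\}$ are biorthogonal on $\Omega$. For $f\in D(\mathbb R^n)$, the expansion*
$$f=\sum_{e\in\mathcal E_1}(f,\tilde\varphi_e)_\Omega\,\varphi_e+\sum_{k\ge1}\sum_{b\in\mathcal B_k}(f,\tilde\psi_b)_\Omega\,\psi_b$$
*converges uniformly on $\Omega$ and in $L_2(\Omega)$.*

*Proof.* By Proposition 2.4 and (3.1), for $b,b'\in\mathcal B_k$ and every field $v$ on $X_k$,
$$(\psi_b,\tilde\psi_{b'})_\Omega=\langle b,b'\rangle,\qquad(\psi_b,\tilde U_kv)_\Omega=(U_kv,\tilde\psi_b)_\Omega=\langle J_kv,b\rangle=0.\tag{3.2}$$
The primal and dual functions of earlier stages lie in the ranges of $U_k$ and $\tilde U_k$, respectively. Together with Proposition 2.4 (iii) for $k=1$, this proves biorthogonality.

Put $P_kf=\sum_{e\in\mathcal E_k}(f,\tilde U_ke)_\Omega U_ke$. Then $P_{k+1}f=U_{k+1}v$, where $v$ is determined by $\langle v,v'\rangle=(f,\tilde U_{k+1}v')_\Omega$. Expand $S_kv$ in the basis $J_k\mathcal E_k\cup\mathcal B_k$ and apply $S_k$. By (3.1),
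$$v=\sum_{e\in\mathcal E_k}\langle v,\tilde M_ke\rangle M_ke+\sum_{b\in\mathcal B_k}\langle v,S_k^*b\rangle S_kb.$$
Hence $P_{k+1}f=P_kf+\sum_{b\in\mathcal B_k}(f,\tilde\psi_b)_\Omega\psi_b$ on $\Omega$.

The kernel of $P_k$ is $O(h_k^{-n})$ and vanishes at distance more than $16h_k$ from the diagonal. By Proposition 2.4 (ii) and (iii), $P_k1=1$ on $\Omega$. Thus $|P_kf-f|\lesssim h_k$ on $\Omega$, and the supports stay in a bounded set. ∎

### 3.2 Moment conditions

Taking $v=\pi$ in (3.2), we obtain
$$(\tilde\psi_b,\pi)_\Omega=0\qquad\text{for all }b\text{ and all }\pi\in\mathcal P.\tag{3.3}$$
In Case A nothing more is needed. In Case B we modify some of the functions.

**Lemma 3.2.** *In Case B the functions $\psi_b,\tilde\psi_b$ can be changed so that every non-special $\psi_b$ is orthogonal to $\mathcal P$ on $\Omega$. Lemma 3.1, (3.3) and the derivative bounds remain valid. If $b\in\mathcal B_k$ belongs to $x$, then $\psi_b$ is supported in $B(x,46h_k)$, and $\tilde\psi_b$ is compactly supported in $\Omega\cap B(x,64h_k)$. If $b$ is special and supported at $z$, then $\psi_b$ is supported within distance $8h_{k+1}$ of $z$.*

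*Proof.* Let $b\in\mathcal B_k$ be non-special and belong to $x$.

Suppose first that $d(x)\ge45h_k$. Let $v$ equal $\pi$ at the points within distance $25h_k$ of $x$, and $0$ elsewhere. Then $v$ is deep, and $\tilde U_kv=U_kv=\pi$ on $\operatorname{supp}\psi_b$. So $(\psi_b,\pi)_\Omega=0$ by (3.2).

Now suppose that $d(x)<45h_k$. Join a point of $E_x$ to a boundary point nearest to $x$. The segment lies in $B(x,45h_k)$ and contains a point where $d=\frac38\rho h_k$. Within distance $h_{k+1}$ of this point there is a special point $z=z(b)$.

A special $e$ supported at $z$ is deep and satisfies $S_ke=e$. Hence $\psi_e=U_{k+1}e=\tilde U_{k+1}e$, and $(\pi,\psi_e)_\Omega=\langle\pi,e\rangle$. The polynomials $e_z$, for the elements $e$ supported at $z$, therefore form a basis of $\mathcal P$ which is biorthogonal to the corresponding $\psi_e$.

Put $t_{b,e}=(\psi_b,e_z)_\Omega$ if $e$ is supported at $z=z(b)$, and $t_{b,e}=0$ for all other pairs. By (2.1), $|t_{b,e}|\lesssim1$. Make the replacements
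$$\psi_b\mapsto\psi_b-\sum_et_{b,e}\psi_e,\qquad\tilde\psi_e\mapsto\tilde\psi_e+\sum_bt_{b,e}\tilde\psi_b,$$
for non-special $b$ and special $e$. Each sum has boundedly many terms, and the new $\psi_b$ is orthogonal to $\mathcal P$. The two triangular transformations are inverse transposes of each other. So they preserve biorthogonality and the sum over $\mathcal B_k$ in Lemma 3.1. The statements on supports follow from the distances above and Proposition 2.4 (iv). ∎

We now label the functions. Attach $\varphi_e$ to the point of $X_1$ supporting $e$. Attach a non-special $\psi_b$ to the point of $X_k$ to which $b$ belongs, and a special $\psi_b$ to the point of $X_{k+1}$ supporting $b$.

Each $x\in X_k$ carries boundedly many functions. Give them the level $j=mk$, so that $2^{-j}=h_k$. By (M), they can be assigned points $x^j_r\in\Omega\cap B(x,h_k/4)$ at mutual distances $\gtrsim h_k$. Denote the relabelled functions by $\Phi^j_r$ and their duals by $\tilde\Phi^j_r$.

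Both families are $u$-wavelet systems, the first with $c_1=50$. Above level $m$, only the special functions can fail to be orthogonal to $\mathcal P$. For these, $\delta\le\rho/500$ gives
$$2^{-j}\le\operatorname{dist}(B(x^j_r,50\cdot2^{-j}),\Gamma)\le\delta^{-1}2^{-j}.$$
Thus $\{\Phi^j_r\}$ is oscillating.

### 3.3 Proof of the implications 1 ⇒ 2

*First step: atoms and kernels.* In Case A, the system is an orthonormal basis of $L_2(\Omega)$ by Lemma 3.1. The family $2^{-jn/2}\Phi^j_r$ is of type $(u,0)$. By (3.3), the family $2^{-jn/2}1_\Omega\tilde\Phi^j_r$ is of type $(0,u)$.

In Case B, the family $2^{-jn/2}1_\Omega\tilde\Phi^j_r$ is of type $(u,u)$, because the supports lie in $\Omega$. Now assume also (E), and let $j>m$. If $d(x^j_r)>C2^{-j}$ for a suitable $C$, then $\Phi^j_r$ is non-special and supported in $\Omega$. So its moments over $\mathbb R^n$ vanish.

Otherwise, (E) provides a ball of radius $\kappa2^{-j}$ outside $\Omega$, at distance $O(2^{-j})$ from $x^j_r$. Subtract from $\Phi^j_r$ a bump in this ball times a polynomial, chosen so that all moments of degree at most $u$ over $\mathbb R^n$ vanish. By scaling, the derivative bounds persist, and the function is unchanged on $\Omega$. With these extensions, $2^{-jn/2}\Phi^j_r$ is of type $(u,u)$.

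*Second step: the isomorphism.* Put
$$\Sigma\lambda=\sum_{j,r}\lambda^j_r2^{-jn/2}\Phi^j_r,\qquad\Lambda g=\{2^{jn/2}(g,1_\Omega\tilde\Phi^j_r)\}.$$
By Proposition 1.3, the maps $\Sigma:a^s_{p,q}\to A^s_{p,q}(\mathbb R^n)$ and $\Lambda:A^s_{p,q}(\mathbb R^n)\to a^s_{p,q}$ are bounded in the ranges of Theorems A and B, respectively.

The sequence $\Lambda g$ depends only on $g|\Omega$. In Case A this is because $g$ is locally integrable. In Case B it is because the kernels have compact support in $\Omega$. It remains to prove that
$$\Lambda\Sigma\lambda=\lambda,\qquad(\Sigma\Lambda g)|\Omega=g|\Omega.\tag{3.4}$$

By Lemma 3.1, these identities hold for finite sequences $\lambda$ and for $g\in D(\mathbb R^n)$. If $p,q<\infty$, they follow by density.

In the remaining cases, note that both identities are local, since all supports have bounded diameter. We may therefore assume that $g$ has compact support and that $\lambda$ is carried by points in a bounded set. Then $g\in B^{s'}_{p',p'}(\mathbb R^n)$ and $\lambda\in b^{s'}_{p',p'}$ for $p'=\min(p,1)$ and every $s'<s$. For $s'$ close to $s$ these parameters are admissible, so (3.4) holds.

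Hence $\lambda\mapsto(\Sigma\lambda)|\Omega$ is an isomorphism onto $A^s_{p,q}(\Omega)$. Its inverse is induced by $\Lambda$, which does not depend on the space. The supplementary assertions of the two theorems are (3.3) and Lemma 3.2. ∎

**Remark 3.3.** The map $\Sigma\Lambda$ is a common linear extension operator for all the spaces concerned. For extension operators on Lipschitz domains and under (M), see [Ryc99] and [Shv06].

## 4 Necessity of the geometric conditions

The implications 2 ⇒ 3 are immediate. We prove 3 ⇒ 1. Fix $\zeta\in D(B(0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,\frac12)$.

**Lemma 4.1.** *Let $0<\tau\le1$, and let $f\in L_1(\mathbb R^n)$ vanish where $d>\tau$. Then*
$$\|f|B^{-1/2}_{1,1}(\Omega)\|\lesssim\tau^{1/2}\|f|L_1(\mathbb R^n)\|.$$

*Proof.* Cover $\{d\le\tau\}$ by disjoint cubes $Q$ of diameter $\tau$ which meet this set. For each $Q$ choose $y_Q\notin\Omega$ within distance $2\tau$ of all its points. Let $g$ be $f$ minus the point masses $\int_Qf$ placed at the points $y_Q$. Then $g=f$ on $\Omega$.

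The $j$-th Littlewood–Paley piece of $g$ has $L_1$-norm $\lesssim\min(1,2^j\tau)\|f|L_1\|$. Multiply by $2^{-j/2}$ and sum over $j$. ∎

### 4.1 The interior conditions

Let $x\in\Omega$, $0<t\le1$ and $f=\zeta((\cdot-x)/t)$. Since $\|f|B^{1/2}_{\infty,\infty}(\Omega)\|\lesssim t^{-1/2}$, the coefficients of $f$ satisfy $|\lambda^j_r|\lesssim(2^jt)^{-1/2}$. So the expansion of $f$ converges uniformly on $\Omega$.

Suppose that also
$$|\lambda^j_r|\lesssim\varepsilon^{1/2}(2^jt)^\beta\tag{4.1}$$
for a fixed $\beta>0$. Each point lies in boundedly many supports of a given level. Therefore
$$1=f(x)\lesssim\sum_j\min\big(\varepsilon^{1/2}(2^jt)^\beta,(2^jt)^{-1/2}\big)\lesssim\varepsilon^{1/(4\beta+2)},$$
and so $\varepsilon\gtrsim1$.

In Theorem A, put $\varepsilon=t^{-n}|\Omega\cap B(x,t)|$. The basis property in $L_2(\Omega)$ gives (4.1) with $\beta=n/2$. This proves (M) and completes the proof of Theorem A.

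In Theorem B, put $\varepsilon=t^{-1}\sup_{B(x,t)}d$. If $\varepsilon\le1$, then Lemma 4.1 and the basis property in $B^{-1/2}_{1,1}(\Omega)$ give (4.1) with $\beta=n+\frac12$. In every case, $B(x,t)$ thus contains a point with $d\gtrsim t$. This proves (I).

### 4.2 The exterior condition

*First step: the complement has positive density.* Let $x_0\in\Gamma$, $0<t\le1$ and $E=B(x_0,t)\setminus\Omega$. For a large number $L$, put $\tau=t/L$ and $f=\tau^{-n}\zeta((\cdot-x_0)/\tau)$. By scaling and Lemma 4.1,
$$\|f|B^{1/2}_{1,1}(\Omega)\|\lesssim\tau^{-1/2},\qquad\|f|B^{-1/2}_{1,1}(\Omega)\|\lesssim\tau^{1/2}.$$
The Cauchy–Schwarz inequality, applied to the coefficients, gives $\|f|B^0_{1,1}(\Omega)\|\lesssim1$. Now $B^0_{1,1}(\mathbb R^n)$ embeds into the local Hardy space $h_1=F^0_{1,2}(\mathbb R^n)$. Hence there is an integrable $g$ with $g=f$ a.e. on $\Omega$ and $\|g|h_1\|\lesssim1$.

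Let $\mathcal M$ be the Hardy–Littlewood maximal operator, and put
$$\omega(y)=\min\Big(\log L,\ \log_+\frac t{|y-x_0|},\ \log\frac1{\mathcal M1_E(y)}\Big).$$
The last entry is omitted if $|E|=0$. The function $\omega$ is bounded and non-negative, and it vanishes a.e. outside $\Omega$.

By [CoR80], the BMO seminorm of $\log\mathcal M1_E$ is bounded by a dimensional constant. The same is then true of $\omega$. Also $\|\omega|L_1\|\lesssim1$. The duality of $h_1$ and $\mathrm{bmo}$ [Gol79] yields
$$\int f\omega=\int g\omega\lesssim1,$$
with a constant independent of $L$.

On $B(x_0,\tau/2)$ we have $\omega=\log L$, except on the set $\{\mathcal M1_E>1/L\}$, which has measure $\lesssim L|E|$. If $|E|\le cL^{-n-1}t^n$ with a small dimensional constant $c$, it follows that $\int f\omega\gtrsim\log L$. For a fixed large $L$ this is impossible. Hence
$$|B(x_0,t)\setminus\Omega|\gtrsim t^n.\tag{4.2}$$

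*Second step: from density to balls.* By (I), there is $\nu\in\mathbb N$ such that every dyadic cube of side at most $1$ has a descendant of generation $\nu$ which misses $\Gamma$. Indeed, a central ball of the cube either misses $\Omega$, or contains a point to which (I) applies.

Cover $B(x_0,t/2)$ by dyadic cubes of side $\sim t$ and iterate $i$ times. The descendants of generation $i\nu$ which meet $\Gamma$ have total measure $\lesssim(1-2^{-n\nu})^it^n$. By (4.2), for a fixed large $i$ some descendant of this generation meets $B(x_0,t/2)\setminus\Omega$ and misses $\Gamma$. Being connected, it lies outside $\Omega$. It also lies in $B(x_0,t)$ and has side $\gtrsim t$. This proves (E) and completes the proof of Theorem B. ∎

## 5 Discussion and open problems

### 5.1 Orthogonality and negative smoothness

The two theorems cannot be merged: the system in Theorem B is never orthonormal. If it were, Parseval's identity would give
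$$|(f,g)_\Omega|\lesssim\|f|B^{-1/2}_{1,1}(\Omega)\|\,\|g|B^{1/2}_{\infty,\infty}(\Omega)\|\qquad\text{for }f\in D(\Omega),\ g\in D(\mathbb R^n).$$
Fix $g$ equal to $1$ near a boundary point $x_0$. Let $f\ge0$ have integral $1$ and support in $\Omega\cap B(x_0,\tau)$. Lemma 4.1 then gives $1\lesssim\tau^{1/2}$ for all small $\tau$, which is false.

### 5.2 A single space on an arbitrary domain

Some condition on $\Omega$ is needed even for one space. Let $\Omega$ be the union of the balls $B_k$ with centre $(3k,0,\dots,0)$ and radius $1/k$, for $k\in\mathbb N$. Let $u>n/2$. Then no $u$-wavelet system is a Riesz basis for $H=B^{n/2}_{2,2}(\Omega)$ with the sequence space $b^{n/2}_{2,2}=\ell_2$.

Suppose there were one. Points have zero capacity in $B^{n/2}_{2,2}(\mathbb R^n)$, so $\varepsilon_k=\|1_{B_k}|H\|\to0$. Let $a=2^{-jn/2}\Phi^j_r$ be not identically zero on $B_k$, and let $2^j\le k$. Its support meets only balls $B_l$ with $|l-k|\le C$. On each of them, $a$ is a bounded constant plus $O(2^j/k)$ times an atom of scale $1/k$. Thus
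$$1\sim\|a|H\|\lesssim\max_{|l-k|\le C}\varepsilon_l+2^j/k.$$
For large $k$, therefore, only levels with $2^j\gtrsim k$ occur on $B_k$. Expanding $1_{B_k}$ and taking the norm in $L_2(B_k)$, we obtain
$$k^{-n/2}\lesssim\varepsilon_k\sum_{2^j\gtrsim k}2^{-jn/2}\lesssim\varepsilon_kk^{-n/2},$$
a contradiction.

We do not determine which domains admit a Riesz basis for one prescribed space. Theorems A and B characterize the existence of common bases. The construction also uses a very small ratio $\delta$ between consecutive scales, and it remains open whether it can be made efficient enough for computation.

## References

[AuH13] P. Auscher, T. Hytönen, Orthonormal bases of regular wavelets in spaces of homogeneous type, *Appl. Comput. Harmon. Anal.* 34 (2013), 266–296.

[BrG73] Yu. A. Brudnyi, M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, *Math. USSR Izv.* 7 (1973), 345–356.

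[CDD00] A. Cohen, W. Dahmen, R. DeVore, Multiscale decompositions on bounded domains, *Trans. Amer. Math. Soc.* 352 (2000), 3651–3685.

[CDP96] J. M. Carnicer, W. Dahmen, J. M. Peña, Local decomposition of refinable spaces and wavelets, *Appl. Comput. Harmon. Anal.* 3 (1996), 127–153.

[CDV93] A. Cohen, I. Daubechies, P. Vial, Wavelets on the interval and fast wavelet transforms, *Appl. Comput. Harmon. Anal.* 1 (1993), 54–81.

[CiF83] Z. Ciesielski, T. Figiel, Spline bases in classical function spaces on compact $C^\infty$ manifolds I, II, *Studia Math.* 76 (1983), 1–58, 95–136.

[CoR80] R. R. Coifman, R. Rochberg, Another characterization of BMO, *Proc. Amer. Math. Soc.* 79 (1980), 249–254.

[DaS99] W. Dahmen, R. Schneider, Wavelets on manifolds I: Construction and domain decomposition, *SIAM J. Math. Anal.* 31 (1999), 184–230.

[DGH96] G. C. Donovan, J. S. Geronimo, D. P. Hardin, Intertwining multiresolution analyses and the construction of piecewise-polynomial wavelets, *SIAM J. Math. Anal.* 27 (1996), 1791–1815.

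[DKW98] R. A. DeVore, G. C. Kyriazis, P. Wang, Multiscale characterizations of Besov spaces on bounded domains, *J. Approx. Theory* 93 (1998), 273–292.

[FrJ90] M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, *J. Funct. Anal.* 93 (1990), 34–170.

[Gol79] D. Goldberg, A local version of real Hardy spaces, *Duke Math. J.* 46 (1979), 27–42.

[HKT08] P. Hajłasz, P. Koskela, H. Tuominen, Sobolev embeddings, extensions and measure density condition, *J. Funct. Anal.* 254 (2008), 1217–1234.

[Ryc99] V. S. Rychkov, On restrictions and extensions of the Besov and Triebel–Lizorkin spaces with respect to Lipschitz domains, *J. London Math. Soc.* 60 (1999), 237–257.

[SaS26] E. T. Sawyer, Z. Shuang, Smooth Alpert frames for doubling measures, arXiv:2612.15308.

[Sch13] B. Scharf, *Wavelets in function spaces on cellular domains*, Dissertation, Jena, 2013, arXiv:1302.3751.

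[Shv06] P. Shvartsman, Local approximations and intrinsic characterization of spaces of smooth functions on regular subsets of $\mathbb R^n$, *Math. Nachr.* 279 (2006), 1212–1241.

[Swe98] W. Sweldens, The lifting scheme: a construction of second generation wavelets, *SIAM J. Math. Anal.* 29 (1998), 511–546.

[Tri08] H. Triebel, *Function Spaces and Wavelets on Domains*, EMS Tracts in Mathematics 7, Zürich, 2008.
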